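\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\def\lra{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Group schemes of self-equivalences]
{Andr\'e-Quillen cohomology and group schemes of self-equivalences over the integers}
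\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected space $X$ with finitely generated homology groups we determine the fpqc sheaf of homotopy automorphisms of its integral cochain algebra, and we decide when this sheaf is a scheme. For a finite nilpotent complex it is a flat group scheme over $\Z$ whose integer points are the homotopy self-equivalences of $X$. Its Lie algebra is computed by Andr\'e-Quillen cohomology. The homotopy groups of function spaces are treated in the same way. The theorems of Block and Lazarev are recovered on the generic fibre.
\end{abstract}
\maketitle

\section{Introduction}

Andr\'e-Quillen cohomology measures the infinitesimal automorphisms of a commutative algebra up to homotopy. Let $X$ be a nilpotent space of finite type which is a finite complex or has a finite Postnikov tower. The group $hAut(X_\Q)$ of homotopy classes of self-equivalences of its rationalization is algebraic \cite{Sul}, \cite{Wil}. Block and Lazarev \cite{BL} proved that its Lie algebra is $H^0_{AQ}(A^*(X),A^*(X))$, where $A^*(X)$ is the Sullivan-de Rham algebra. They also identified the homotopy groups of rational function spaces with the groups $H^{-n}_{AQ}$.

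The purpose of this paper is to replace $\Q$ by $\Z$ in these results, and to find out what remains of them without the nilpotence and finiteness assumptions. The object of study is the functor which takes a commutative ring $R$ to the group of homotopy automorphisms of the $E_\infty$ $R$-algebra $C^*(X;R)$. Section 2 contains the algebra that is needed. We show that every ring has a faithfully flat extension over which maps out of $C^*(X;\Z)$ can be computed, and we build group schemes over $\Z$ from rational and $p$-adic data.

In Section 3 we determine the fpqc sheaf $\cG$ associated to this functor, for every connected $X$ with finitely generated homology groups (Theorem \ref{main}). It is an extension of a flat affine group scheme over $\Z$ by a product of profinite groups $N_p$, each supported at the prime $p$. It is a scheme exactly when $\prod_pN_p$ is finite, and its Lie algebra is the sheaf associated to $H^0_{AQ}$. Under the hypotheses of Block and Lazarev, $\cG$ is a flat group scheme with their algebraic group as generic fibre, and
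\[\cG(\Z)=hAut(X),\qquad \cG(\Z_{(p)})=hAut(X_{(p)}),\qquad \cG(\Z_p)=\cG(\F_p)=hAut(X^\wedge_p)\]
(Theorem \ref{finite}). Examples show that this is best possible. The sheafification cannot be omitted, $\cG$ need not be separated or of finite type, and $\cG$ can fail to be a scheme when either of the two hypotheses is dropped.

The same theorems hold for the homotopy groups of function spaces. They also hold fibrewise over a finite complex, with no condition on the monodromy. This gives a result for complexes with arbitrary fundamental group and finitely generated higher homotopy groups (Corollary \ref{pi1}).

The closest earlier work is the following. Over a field of characteristic zero, Pridham \cite[Theorem 5.13]{Pri} obtained a pro-algebraic group without nilpotence assumptions; see also the appendix of \cite{HW}. Mandell \cite{Man2} computed the maps $C^*(Y;\Z)\lra\Z$ for nilpotent $Y$ by an arithmetic square, and Section 2 adapts his method to other rings. To\"en \cite{To}, using cosimplicial algebras, computed the fpqc homotopy sheaves of a simply connected space over $\Z$. This corresponds to function spaces whose source is a point. Binomial rings were used to model homotopy types in \cite{Wil}, \cite{Ek}, \cite{Hor} and \cite{Ant}, and Horel \cite{Hor} considered homotopy automorphisms as a functor on binomial rings. We know of no earlier representability theorem for homotopy automorphisms over $\Z$.

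\section{Andr\'e-Quillen cohomology of integral cochain algebras}

A \emph{ring} is an ordinary commutative ring and an \emph{algebra} is an $E_\infty$-algebra over $\Z$. Mapping spaces, limits, colimits and tensor products of spaces, complexes and algebras are derived, but $R/p$ is always the ordinary quotient of a ring $R$. Over $\Q$ we pass freely between algebras and commutative dga's. We write $\Cont(S,T)$ for the set of continuous maps. Put $R_\Q=R\otimes\Q$, $\hat R_p=\lim_mR\otimes\Z/p^m$, $\hat R=\prod_p\hat R_p$ and $\hat R_\Q=\hat R\otimes\Q$. The fibre of $R\lra\hat R$ is $\RHom(\Q,R)$, so
\begin{equation}\label{square}R\simeq R_\Q\times_{\hat R_\Q}\hat R.\end{equation}

A space $Y$ has \emph{finite type} if it is connected and each $H_m(Y;\Z)$ is finitely generated. Writing $C^*(Y)$ for $C^*(Y;\Z)$, we then have $C^*(Y)\otimes R\simeq C^*(Y;R)$ for all rings $R$. For an algebra $R$ put
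\[Y(R)=\Map(C^*(Y),R).\]
This functor preserves limits in $R$, and evaluation of cochains gives a map $Y\lra Y(R)$. A space is \emph{$p$-finite} if it is built from a point by finitely many principal fibrations with fibres $K(\Z/p,m)$, $m\geq1$. We use three known facts.
\begin{enumerate}
\item[(A)] (Eilenberg-Moore.) Let $Y'$ be the fibre of a map $Y\lra K$ of spaces of finite type, with $K$ simply connected. Then $C^*(Y';k)\simeq C^*(Y;k)\otimes_{C^*(K;k)}k$ for every field $k$.
\item[(B)] (\cite[\S6]{Man1}, \cite[\S2.2]{DAG}.) Let $E$ be the free $E_\infty$ $\F_p$-algebra on a class $x$ of degree $m\geq1$. Then $C^*(K(\Z/p,m);\F_p)$ is the pushout of the augmentation $E\lra\F_p$ along the map $E\lra E$, $x\mapsto x-P^0x$.
\item[(C)] (\cite[Chapters I and III]{BK}.) Let $T_sY$ be the $s$th Postnikov stage of the $s$th term of the Bousfield-Kan $\F_p$-tower of $Y$. If $Y$ has finite type, then $T_sY$ is $p$-finite, $\lim_sT_sY$ is the completion $Y^\wedge_p$, and $\colim_sC^*(T_sY;\F_p)\simeq C^*(Y;\F_p)$.
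\end{enumerate}

For a ring $R$, the elements of $R/p$ with $x^p=x$ are the locally constant $\F_p$-valued functions on $\Spec R/p$. They form the ring $\Cont(S_p(R),\F_p)$ for a profinite quotient $S_p(R)$ of $\Spec R/p$. Every continuous map from $\Spec R/p$ to a profinite set factors through $S_p(R)$.

A ring $B$ is \emph{binomial} if it is torsion-free and $B/p=\Cont(S_p(B),\F_p)$ for all $p$. Equivalently, $B$ is torsion-free and closed in $B_\Q$ under the operations $x\mapsto\binom xm$ \cite[Theorem 4.1]{El}.

The Andr\'e-Quillen cohomology of an algebra $A$ with coefficients in a module $V$ is the cohomology of $\RHom_A(L_A,V)$, where $L_A$ is the $E_\infty$ cotangent complex over $\Z$. The next two lemmas are variants of results of Mandell \cite{Man1}, \cite{Man2} and Lurie \cite{DAG}.

\begin{lem}\label{etale}
Let $A$ be a binomial ring, or $C^*(Y)$ with $Y$ of finite type. Then every prime acts invertibly on $L_A$, and $\Map(A,\hat R_p)\lra\Map(A,R/p)$ is an equivalence for every ring $R$.
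\end{lem}
\begin{proof}
The first claim says that the cotangent complex of $A\otimes\F_p$ over $\F_p$ vanishes. If $A$ is binomial, $A\otimes\F_p$ is a filtered colimit of finite products of copies of $\F_p$, and this is clear. For cochains, (A) and (C) reduce us to $Y=K(\Z/p,m)$. By (B) the cotangent complex is then the cone of an endomorphism of a free module on one generator. This endomorphism is a scalar in $H^0(Y;\F_p)=\F_p$, so it can be computed at the augmentation. It equals $1$, because $P^0x$ has weight $p>1$ in $E$.

The map $R\otimes\Z/p^m\lra R/p$ is a finite composite of square-zero extensions by shifts $V$ of discrete modules killed by a power of $p$. Lifts of a map from $A$ along such an extension form the space of nullhomotopies of a map $L_A\lra V[1]$; see \cite[\S7.4.1]{HA}. This space is contractible since $\RHom_A(L_A,V)=0$. Now pass to the limit over $m$.
\end{proof}

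In particular, for binomial $B$ the projection to $B/p$ lifts uniquely to $\Cont(S_p(B),\Z_p)$. The lift is an isomorphism modulo $p$, so $\hat B_p=\Cont(S_p(B),\Z_p)$.

For a profinite set $S=\lim_jS_j$ and $Y$ of finite type put
\[Y_p(S)=\lim_s\colim_j\,(T_sY)^{S_j}.\]
By (C), evaluation of cochains gives a natural map
\begin{equation}\label{ev}Y_p(S)\lra Y(\Cont(S,\F_p))\simeq Y(\Cont(S,\Z_p)).\end{equation}

\begin{lem}\label{AS}
Let $k$ be a ring with $pk=0$ on which $x\mapsto x-x^p$ is surjective, and let $S=S_p(k)$. Then the map $Y_p(S)\lra Y(k)$ is an equivalence.
\end{lem}
\begin{proof}
By (C) it suffices to show that $\colim_jT^{S_j}\lra T(k)$ is an equivalence for $p$-finite $T$. Both sides preserve the fibre sequences defining $T$, the right side by (A). So let $T=K(\Z/p,m)$. By (B), $T(k)$ is the fibre of a self-map of $K(k,m)$. On $\pi_m=H^m(S^m;k)$ this map is $1-P^0$, which is $x\mapsto x-x^p$. Hence $T(k)=K(\Cont(S,\F_p),m)$, and our map is the identity on $\pi_m$.
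\end{proof}

The lemma applies to $k_S=\Cont(S,\F_p)\otimes\overline{\F}_p$, so $Y_p(S)\simeq Y(k_S)$ for every $S$.

\begin{defi}
A ring $R$ is \emph{saturated} if $\Ext^1_\Z(\Q,R)=0$ and $x\mapsto x-x^p$ is surjective on $R/p$ for every prime $p$.
\end{defi}

Rings containing $\Q$ and algebraically closed fields are saturated. If $R$ is saturated then so is the ring $R[\epsilon]$ of dual numbers.

\begin{prop}\label{sat}
\begin{enumerate}
\item Every ring has a faithfully flat extension which is saturated.
\item For saturated $R$ there is a binomial ring $B=B(R)$ with a map $B\lra R$ such that $\Hom(A,B)=\Hom(A,R)$ for all binomial rings $A$. Moreover $S_p(B)=S_p(R)$, the map $B\lra\hat B$ is surjective, and $B\simeq R\times_{\hat R}\hat B$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The group $\Ext^1(\Q,R)$ vanishes if and only if, for every sequence $r_1,r_2,\ldots$ in $R$, the system $x_m=r_m+mx_{m+1}$ has a solution in $R$. The system has a solution in the colimit of the maps $R[x_1]\lra R[x_2]\lra\cdots$ defined by these equations. A filtered colimit of faithfully flat extensions is faithfully flat, so this colimit is faithfully flat over $R$. So is $R[x]/(x-x^p-r)$ for $r\in R$. Let $R^+$ be the tensor product over $R$ of all these extensions. Iterate $R\mapsto R^+$ up to the first uncountable ordinal, taking colimits at limit ordinals. Every sequence in the resulting ring comes from an earlier stage, so that ring is saturated.

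(2) Put $C_p=\Cont(S_p(R),\Z_p)$ and $C=\prod_pC_p$. By Lemma \ref{etale} the maps $C_p\lra R/p$ lift to $\hat R_p$, giving a map $C\lra\hat R$. Let $B=R\times_{\hat R}C$. The fibre of $B\lra C$ is $\RHom(\Q,R)$, which is a rational vector space in degree $0$. Hence $B$ is a torsion-free ring, $B\lra C$ is surjective, and $B/p=C_p/p$. Thus $B$ is binomial and $\hat B=C$. For binomial $A$, Lemma \ref{etale} identifies both $\Map(A,C)$ and $\Map(A,\hat R)$ with $\prod_p\Hom(A/p,C_p/p)$. Therefore $\Hom(A,B)=\Hom(A,R)$.
\end{proof}

The universal property makes $B(R)$ functorial; it is the right adjoint studied in \cite{El}. For $Y$ of finite type and any binomial ring $B$ we use \eqref{ev} and \eqref{square} to define
\begin{equation}\label{YB}
Y_B=Y(B)\times_{Y(\hat B)}\prod_pY_p(S_p(B))\ \simeq\ Y(B_\Q)\times_{Y(\hat B_\Q)}\prod_pY_p(S_p(B)).
\end{equation}
There are maps $Y\lra Y_B\lra Y(B)$, natural in $Y$ and $B$.

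\begin{prop}\label{model}
\begin{enumerate}
\item If $R$ is saturated, then $Y_{B(R)}\lra Y(R)$ is an equivalence.
\item Let $Y$ be nilpotent. Let $\{Y^j\}$ be a principal refinement of its Postnikov tower, with $Y^{j+1}$ the fibre of $Y^j\lra K(\pi_j,m_j+1)$. Then, naturally in $B$, we have $Y_B=\lim_jY^j_B$ and $Y^{j+1}_B$ is the fibre of a map $Y^j_B\lra K(\pi_j\otimes B,m_j+1)$. For $B\subset\Q$ the map $Y\lra Y_B$ is the $B$-localization.
\end{enumerate}
\end{prop}
\begin{proof}
(1) With $B=B(R)$ we have $Y(B)\simeq Y(R)\times_{Y(\hat R)}Y(\hat B)$. So our map is a base change of $\prod_pY_p(S_p(R))\lra Y(\hat R)\simeq\prod_pY(R/p)$. This is an equivalence by Lemma \ref{AS}.

(2) Each corner in the second pullback of \eqref{YB} is a product of spaces $Y(k)$, with $k$ a ring over a field. By (A) these functors preserve the given fibre sequences. They preserve the limit because $C^*(Y)=\colim_jC^*(Y^j)$.

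It remains to treat $Y=K(\pi,m)$ with $\pi$ finitely generated abelian. The tower $\{T_sY\}$ is pro-equivalent to $\{K(\pi/p^s,m)\}$. So the three corners are Eilenberg-Mac Lane spaces for $\pi\otimes B_\Q$, $\pi\otimes\hat B_\Q$ and $\pi\otimes\hat B$. We check that the map $\pi\otimes\hat B\lra\pi\otimes\hat B_\Q$ is the obvious one. By naturality we may take $\pi=\Z$. The map then comes from additive endomorphisms of $\Cont(S,\Z_p)$, natural in $S$, obtained by evaluating \eqref{ev} on the fundamental class. When $S$ is a point this is an additive endomorphism of $\Z_p$ fixing $1$, hence the identity. So it is the identity for all $S$. The exact sequence
\[0\lra\pi\otimes B\lra(\pi\otimes B_\Q)\oplus(\pi\otimes\hat B)\lra\pi\otimes\hat B_\Q\lra0\]
now gives $Y_B=K(\pi\otimes B,m)$. The last assertion follows by induction on $j$.
\end{proof}

We finish this section by constructing the groups which will appear as answers. Let $\Gamma$ be an affine group scheme over $\Q$ with coordinate ring $\Q[\Gamma]$. For each $p$ let $K_p$ be a profinite group and $\rho_p:K_p\lra\Gamma(\Q_p)$ a homomorphism. Assume that
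\begin{equation}\label{bounded}
(\varphi\circ\rho_p)_p\in\Q\otimes\prod_p\Cont(K_p,\Z_p)\qquad\text{for every }\varphi\in\Q[\Gamma].
\end{equation}
Then $N_p=\ker\rho_p$ is closed. Put $\bar K_p=K_p/N_p$, $N=\prod_pN_p$ and
\[\cO=\{\varphi\in\Q[\Gamma]:\varphi(\rho_p(K_p))\subset\Z_p\text{ for all }p\},\qquad G=\Spec\cO.\]

\begin{lem}\label{O}
The ring $\cO$ is binomial, $\cO_\Q=\Q[\Gamma]$ and $\cO/p=\Cont(\bar K_p,\F_p)$. The group law of $\Gamma$ makes $G$ a flat affine group scheme over $\Z$.
\end{lem}
\begin{proof}
The ring $\cO$ is closed under binomial coefficients because $\Z_p$ is, and $\cO_\Q=\Q[\Gamma]$ by \eqref{bounded}. If $\varphi\in\cO$ vanishes modulo $p$ on $\bar K_p$, then $\varphi/p\in\cO$. So $\cO/p$ is a subring of $\Cont(\bar K_p,\F_p)$. Any two points of $\bar K_p$ are separated by some $\varphi\in\cO$. If the two values differ in the $j$th $p$-adic digit, then $\binom{\varphi}{p^j}$ separates the points modulo $p$, by Lucas' congruence. A subring of $\Cont(\bar K_p,\F_p)$ which separates points is the whole ring, by compactness.

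It follows that $(\cO\otimes\cO)/p=\Cont(\bar K_p\times\bar K_p,\F_p)$. Suppose that $\psi\in\Q[\Gamma\times\Gamma]$ is $\Z_p$-valued on $\bar K_p\times\bar K_p$ for all $p$. Take the least $a\geq1$ with $a\psi\in\cO\otimes\cO$. If $p$ divided $a$, then $a\psi$ would vanish in $(\cO\otimes\cO)/p$, contradicting minimality. So $\psi\in\cO\otimes\cO$. Hence the comultiplication maps $\cO$ to $\cO\otimes\cO$. The counit and antipode are clearly defined over $\Z$.
\end{proof}

Thus $G(R/p)=\Cont(S_p(R),\bar K_p)$ for every ring $R$. Define
\[\cG(R)=G(R)\times_{\prod_p\Cont(S_p(R),\bar K_p)}\prod_p\Cont(S_p(R),K_p).\]
Since $\Cont(S_p(R),K_p)=\Hom(\Cont(K_p,\F_p),R/p)$, and likewise for $\bar K_p$, this is an fpqc sheaf of groups. Its fibre over $\Q$ is $\Gamma$ and its fibre over $\F_p$ is the profinite group $K_p$.

\begin{prop}\label{glue}
\begin{enumerate}
\item For binomial $B$ we have
\[\cG(B)=\Gamma(B_\Q)\times_{\Gamma(\hat B_\Q)}\prod_p\Cont(S_p(B),K_p),\]
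where the second map is given by the $\rho_p$. For saturated $R$ we have $\cG(B(R))=\cG(R)$.
\item The map $\cG(R)\lra G(R)$ is surjective, with kernel $\prod_p\Cont(S_p(R),N_p)$.
\item If $N$ is finite, $\cG$ is a scheme, \'etale and of finite presentation over $G$. It is affine if $N=1$ and is not separated otherwise. If $N$ is infinite, $\cG$ is not an algebraic space.
\end{enumerate}
\end{prop}
\begin{proof}
(1) As $G$ is affine, \eqref{square} gives $G(B)=\Gamma(B_\Q)\times_{\Gamma(\hat B_\Q)}G(\hat B)$. By Lemma \ref{etale}, $G(\hat B_p)=G(B/p)$. The unique lift of $g\in\Cont(S_p(B),\bar K_p)$ is $\varphi\mapsto\varphi\circ\rho_p\circ g$. This proves the first claim, and the second follows from Proposition \ref{sat}(2).

(2) A surjection of profinite groups has a continuous set-theoretic section. Such sections of the maps $K_p\lra\bar K_p$ identify $\cG$, as a sheaf of sets over $G$, with $G\times\prod_p\mathcal N_p$, where $\mathcal N_p(R)=\Cont(S_p(R),N_p)$.

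(3) If $N_p$ is finite, $\mathcal N_p$ is the scheme obtained by gluing $|N_p|$ copies of $\Spec\Z$ along $\Spec\Z[1/p]$. This gives the first claim. If $N=1$ then $\cG=G$. If $N\neq1$ then $\cG(\Z)\lra\cG(\Q)$ is not injective, so $\cG$ is not separated.

The diagonal of an algebraic space is locally of finite type. So for infinite $N$ it suffices to find $g\in\cG(R)$ such that the locus $g=1$ is the spectrum of a ring which is not finitely generated over $R$. Suppose the set $\Sigma$ of primes with $N_p\neq1$ is infinite. Take $R=\Z$ and $g\in N$ nontrivial at each $p\in\Sigma$; the locus is $\Spec\Z[\Sigma^{-1}]$. Otherwise some $N_p$ is infinite. Take $R=\Cont(N_p,\Z)$ and let $g\in\mathcal N_p(R)$ be the identity map of $N_p$. For an open subgroup $V\subset N_p$ let $u_V\in R$ be $1$ on $V$ and $p$ elsewhere. The locus is the spectrum of the localization of $R$ at all the $u_V$. Finitely many $u_V$ do not suffice, since $N_p$ has no smallest open subgroup.
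\end{proof}

\section{Group schemes associated to function spaces}

We work over a finite connected $CW$-complex $I$; the main case is that $I$ is a point. Let $X$ and $Y$ be fibrations over $I$ whose fibres $X_i$ and $Y_i$ have finite type. We write $F(X,Y)$ for the space of maps over $I$, and $hAut(X)$ for the group of invertible elements of $\pi_0F(X,X)$. The constructions of Section 2 are applied fibrewise. For an algebra $R$ put
\[M(R)=F(X,Y(R)).\]
When $R$ is a ring, adjunction identifies $M(R)$ with the space of maps $C^*(Y_i;R)\lra C^*(X_i;R)$ of local systems of $R$-algebras on $I$.

Fix $f\in F(X,Y)$. For $n\geq1$ and a ring $R$ put
\[\Pi_n(R)=\pi_n(M(R),f).\]
For $n=0$ we always take $Y=X$ and $f=id$, and $\Pi_0(R)$ is the group of invertible elements of $\pi_0M(R)$. Thus $\Pi_0(R)$ is the group of homotopy automorphisms of the cochain algebra over $R$. We write composition in the order that makes $hAut(X)\lra\Pi_0(R)$ a homomorphism.

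An endomorphism is invertible if and only if it is invertible on the cohomology of a fibre. Over a binomial ring $B$, invertibility over all the $B/p$ is equivalent to invertibility over $\hat B$, because $C^*(X_i;\hat B)$ is profinitely complete. Together with invertibility over $B_\Q$, it implies invertibility over $B$, by \eqref{square}.

Let $H^*_{AQ}(Y,X;R)$ be the cohomology of $\lim_{i\in I}\RHom_{C^*(Y_i)}(L_{C^*(Y_i)},C^*(X_i;R))$. When $I$ is a point and $R=\Q$, this is the group $H^*_{AQ}(A^*(Y),A^*(X))$ of \cite{BL}. For a functor $\Pi$ from rings to groups, $\Lie\Pi(R)$ is the kernel of $\Pi(R[\epsilon])\lra\Pi(R)$. The letter $\Lambda$ will denote a ring over $\Q$.

\begin{prop}\label{AQ}
There are rational vector spaces $\omega^n$ and natural exact sequences
\[0\lra\Ext^1_\Z(\omega^{n+1},R)\lra H^{-n}_{AQ}(Y,X;R)\lra\Hom_\Z(\omega^n,R)\lra0.\]
For $n\geq0$ we have $\Lie\Pi_n(R)\cong H^{-n}_{AQ}(Y,X;R)$. For $n\geq1$ there is a natural bijection $\Pi_n(\Lambda)\cong\Hom(\omega^n,\Lambda)$.
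\end{prop}
\begin{proof}
For $x\in X_i$ let $L_x$ be the base change of $L_{C^*(Y_i)}$ along evaluation at $f(x)$. Put $\mathbb L=\colim_{x\in X}L_x$ and $\omega^n=H^n(\mathbb L)$. These groups are rational by Lemma \ref{etale}. Since $C^*(X_i;R)=\lim_{x\in X_i}R$, the Andr\'e-Quillen complex is $\RHom_\Z(\mathbb L,R)$. The exact sequence is the universal coefficient sequence.

For a trivial square-zero extension $R\oplus V$, the fibre of $M(R\oplus V)\lra M(R)$ over $f$ is $\Map(\mathbb L,V)$. For $V=R$ the homotopy sequence of this fibration is split, which computes $\Lie\Pi_n$. When $n=0$ we apply this to the invertible components, where the fibration is a split homomorphism of grouplike monoids.

The last claim follows by the argument of \cite{BL}. The space $\Omega^nM(\Lambda)$ is the fibre of $M(C^*(S^n;\Lambda))\lra M(\Lambda)$, and $C^*(S^n;\Q)$ is the trivial square-zero extension $\Q\oplus\Q[-n]$.
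\end{proof}

We next describe $\Pi_n$ over $\Q$ and in characteristic $p$. By a \emph{pro-unipotent} group we mean the limit of a sequence of unipotent algebraic groups over $\Q$. For $I$ a point the following result is essentially in \cite{Pri}. We include a proof because we need the values on all $\Lambda$.

\begin{prop}\label{rational}
On rings over $\Q$, the functor $\Pi_n$ is an affine group scheme $\Gamma_n$. It is pro-unipotent for $n\geq1$.
\end{prop}
\begin{proof}
Torsors under pro-unipotent groups over affine $\Q$-schemes are trivial. Hence if $U\lra\Gamma$ is a homomorphism of affine group schemes with normal image, and $U$ is pro-unipotent, then the cokernel of $U(\Lambda)\lra\Gamma(\Lambda)$ is represented by an affine group scheme. Also, an extension of affine group schemes which is exact on every $\Lambda$ is an affine group scheme. Indeed, a lift of the universal point of the quotient splits it as a functor to sets.

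Let $I$ be a point and $n\geq1$. Proposition \ref{AQ} shows that $\Pi_n$ is represented by the symmetric algebra on $\omega^n$. Write a Sullivan model of $Y$ as the union of a sequence of finitely generated Sullivan subalgebras. The same argument, applied to the $j$th subalgebra in place of $C^*(Y;\Q)$, gives a group represented by the symmetric algebra on a finite-dimensional space $\omega^n_j$. An algebraic group whose underlying variety is an affine space is unipotent. Since $\omega^n=\colim_j\omega^n_j$, the group $\Gamma_n$ is pro-unipotent.

Let $I$ be a point and $n=0$. Choose a basepoint of $X$, and put $A=A^*(X)$ and $H=\tilde H^*(X;\Q)$. By homotopy transfer \cite[\S10.3]{LV}, the augmentation ideal of $A$ is equivalent to a minimal $C_\infty$-structure on $H$. This is a differential without linear part on the cofree conilpotent Lie coalgebra $D$ on $H[1]$. Let $\Omega_\bullet$ denote polynomial forms on simplices. The cobar construction on $D$ is a cofibrant model of $A$, and spaces of $\infty$-morphisms are invariant under $\infty$-quasi-isomorphisms \cite{DHR}, \cite{Val}. So the derived endomorphisms of the augmented $\Lambda$-algebra $A\otimes\Lambda$ are modelled by the simplicial monoid of $(\Lambda\otimes\Omega_\bullet)$-linear endomorphisms of the dg Lie coalgebra $D\otimes\Lambda\otimes\Omega_\bullet$.

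An endomorphism is an equivalence exactly when its linear part is invertible, that is, when it is an automorphism. As $H$ is finite-dimensional in each degree, the automorphisms of $D\otimes\Lambda$ are the $\Lambda$-points of an affine group scheme $\mathcal Z$. Thus $\mathcal Z(\Lambda)$ maps onto the group $\Pi_0^*(\Lambda)$ of augmented homotopy automorphisms.

We determine the kernel. The linear part of a simplex of our monoid is closed, so its component of form degree $0$ is constant. The simplices for which this component is the identity therefore make up a union of path components $U_\bullet(\Lambda)$. They act locally unipotently, and $U_0$ is a closed pro-unipotent subgroup of $\mathcal Z$. Let $\mathfrak u$ be the complex of coderivations of $D$, restricted in degree $0$ to those without linear part. It is the dual of a complex of vector spaces $\mathfrak u'$. The logarithm identifies $U_\bullet(\Lambda)$ with the simplicial vector space of chain maps $\mathfrak u'\lra\Lambda\otimes\Omega_\bullet$, whose $\pi_0$ is $\Hom(H^0(\mathfrak u'),\Lambda)$. So the kernel consists of the $g\in U_0(\Lambda)$ such that $\log g$ vanishes on the cocycles of $\mathfrak u'$. This is a closed condition. The kernel is therefore pro-unipotent, and $\Pi_0^*$ is an affine group scheme.

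The space $X(\Lambda)$ of augmentations is connected, because $A$ has a Sullivan model generated in positive degrees. Hence $\Pi_0(\Lambda)$ is the cokernel of $\pi_1X(\Lambda)\lra\Pi_0^*(\Lambda)$. The source is pro-unipotent by the case $n=1$, applied to maps from a point to $X$. This completes the proof when $I$ is a point. Denote the resulting groups by $\Gamma_n^{pt}$.

In general we may assume that $I$ has one vertex, and attach cells one at a time. Let $I=J\cup e^m$ with $m\geq1$, and let $\Gamma_n^J$ be the groups for the restriction to $J$. For $n\geq1$ the functor $\Pi_n$ is representable by Proposition \ref{AQ}, and the exact sequence $\Gamma^{pt}_{n+m}\lra\Gamma_n\lra\Gamma_n^J$ shows that it is pro-unipotent. For $n=0$ let $\mathcal B$ be the classifying space of the automorphisms of $C^*(X_i;\Lambda)$. The fibration $\Map(I,\mathcal B)\lra\Map(J,\mathcal B)$, based at our local system, has fibre $\Omega^m\mathcal B$. It gives a natural exact sequence
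\[\Gamma_1^J(\Lambda)\lra\Gamma_m^{pt}(\Lambda)\lra\Pi_0(\Lambda)\lra\Gamma_0^J(\Lambda)\lra\Gamma^{pt}_{m-1}(\Lambda),\]
whose last arrow is a map of pointed sets. So $\Pi_0$ is an extension of a closed subgroup of $\Gamma_0^J$ by the cokernel of $\Gamma_1^J\lra\Gamma_m^{pt}$, and is representable.
\end{proof}

Put $K_{n,p}=\Pi_n(\overline{\F}_p)$. By Lemma \ref{AS} we have $M(k_S)\simeq F(X,Y_p(S))$. In particular $K_{n,p}=\pi_n(F(X,Y^\wedge_p),f)$ for $n\geq1$, and $K_{0,p}=hAut(X^\wedge_p)$ if the fibres of $X$ are nilpotent.

\begin{prop}\label{padic}
The group $K_{n,p}$ is profinite, and for every profinite set $S$ evaluation at the points of $S$ gives an isomorphism $\Pi_n(k_S)\cong\Cont(S,K_{n,p})$.
\end{prop}
\begin{proof}
Let $T$ be $p$-finite. The space $\Map(X_i,T)$ has finitely many components and finite homotopy groups, and $\Map(X_i,\colim_jT^{S_j})\simeq\colim_j\Map(X_i,T)^{S_j}$. For $T=K(\Z/p,m)$ both statements hold because the groups $H_*(X_i;\F_p)$ are finite, and the general case follows by induction. They pass to the finite limit over $I$. With $W_s=F(X,T_sY)$ we get
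\[M(k_S)\simeq\lim_s\colim_jW_s^{S_j}.\]
At a constant basepoint the homotopy groups of the $s$th term are $\Cont(S,\pi_mW_s)$. These towers are Mittag-Leffler, because the towers of finite groups $\pi_mW_s$ are. The Milnor sequence now proves the proposition for $n\geq1$, with $K_{n,p}=\lim_s\pi_nW_s$.

It also shows that $\pi_0M(\overline{\F}_p)=\lim_s\pi_0W_s$ is a profinite set, and that $\pi_0M(k_S)\lra\Cont(S,\pi_0M(\overline{\F}_p))$ is a surjection of monoids in which the identity has a single preimage. Invertibility is tested on the finite free modules $H^m(X_i;\F_p)\otimes k_S$, hence at the points of $S$. So we obtain a group isomorphism $\Pi_0(k_S)\cong\Cont(S,K_{0,p})$. The subset $K_{0,p}$ is closed, since the action on $H^m(X_i;\F_p)$ depends only on the image in some $\pi_0W_s$. We have just seen that $\Cont(S,K_{0,p})$ is closed under pointwise products and inverses. Taking $S=K_{0,p}\times K_{0,p}$ shows that the group operations are continuous.
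\end{proof}

Let $(S_p)$ be any family of profinite sets and $C=\prod_p\Cont(S_p,\Z_p)$. The map \eqref{ev} induces $\prod_pF(X,Y_p(S_p))\lra M(C)\lra M(C_\Q)$, and hence a natural map
\begin{equation}\label{rho}\prod_p\Cont(S_p,K_{n,p})\lra\Gamma_n(C_\Q).\end{equation}
Taking one $S_p$ to be a point and the others empty gives $\rho_p:K_{n,p}\lra\Gamma_n(\Q_p)$. This is a homomorphism. Indeed, let $W$ be the ring of Witt vectors of $\overline{\F}_p$. The composite of $\rho_p$ with $\Gamma_n(\Q_p)\subset\Gamma_n(W_\Q)$ is the homomorphism $\Pi_n(\overline{\F}_p)\cong\Pi_n(W)\lra\Pi_n(W_\Q)$.

By naturality, \eqref{rho} is given pointwise by the $\rho_p$. Taking $S_p=K_{n,p}$ and the identity maps proves \eqref{bounded}. So the construction of Section 2 applies to $\Gamma_n$ and the $K_{n,p}$. We denote its results by $\cO_n$, $G_n$, $\cG_n$, $N_{n,p}$ and $N_n$.

\begin{theorem}\label{main}
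Let the fibres of $X$ and $Y$ be arbitrary spaces of finite type, and let $n\geq0$.
\begin{enumerate}
\item There is a natural homomorphism $\theta:\Pi_n\lra\cG_n$ which is bijective on saturated rings. Thus $\cG_n$ is the fpqc sheaf associated to $\Pi_n$. Its fibre over $\Q$ is $\Gamma_n$ and its fibre over $\F_p$ is $K_{n,p}$.
\item The group scheme $G_n$ is affine and flat over $\Z$, and for every ring $R$ there is an exact sequence
\[1\lra\prod_p\Cont(\Spec R/p,N_{n,p})\lra\cG_n(R)\lra G_n(R)\lra1.\]
The sheaf $\cG_n$ is a scheme if and only if $N_n$ is finite, and it is then flat and quasi-compact. It is affine if and only if $N_n=1$.
\item For every ring $R$ there is an exact sequence
\[0\lra\Ext^1_\Z(\omega^{n+1},R)\lra H^{-n}_{AQ}(Y,X;R)\lra\Lie\cG_n(R)\lra0.\]
In particular $\Lie\cG_n(R)\cong H^{-n}_{AQ}(Y,X;R)$ whenever $\Ext^1_\Z(\Q,R)=0$, for instance if $R$ is a field, $\Z_p$, or saturated.
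\end{enumerate}
\end{theorem}

\begin{rem}
For $I$ a point, the isomorphism $\Lie\cG_0(\Q)\cong H^0_{AQ}(A^*(X),A^*(X))$ carries the bracket to that of \cite{BL}, up to the sign coming from our order of composition. This is because the commutator of the automorphisms $1+\epsilon\xi$ and $1+\epsilon'\eta$ of a Sullivan model is $1+\epsilon\epsilon'[\xi,\eta]$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We drop the index $n$ where possible. For binomial $B$ and $n\geq1$ put $P(B)=\pi_n(F(X,Y_B),f)$. For $n=0$ let $P(B)$ be the set of elements of $\pi_0F(X,X_B)$ whose image in $\pi_0M(B)$ is invertible. By \eqref{YB},
\begin{equation}\label{MV}F(X,Y_B)\simeq M(B_\Q)\times_{M(\hat B_\Q)}\prod_pF(X,Y_p(S_p(B))).\end{equation}
The Mayer-Vietoris sequence, with Propositions \ref{rational}, \ref{padic} and \ref{glue}(1), gives a natural surjection
\[\tau_B:P(B)\lra\cG(B).\]
Each fibre of $\tau_B$ is the set of double cosets of $\pi_{n+1}M(\hat B_\Q)$ by the images of $\pi_{n+1}$ of the other two corners, at a suitable basepoint. Suppose that $B\lra\hat B$ is surjective. Then so is $\Pi_{n+1}(B_\Q)\lra\Pi_{n+1}(\hat B_\Q)$, by the last part of Proposition \ref{AQ}. For $n=0$ the same holds at every invertible basepoint, by translation. So $\tau_B$ is bijective in this case.

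Now let $R$ be saturated and $B=B(R)$. Proposition \ref{model}(1) gives $F(X,Y_B)\simeq M(R)$, so $P(B)\lra\Pi(R)$ is bijective. For $n=0$ this requires that an endomorphism over $B$ which is invertible over $R$ be invertible over $B$. Let $Q$ be its cone on a fibre. Since $\Spec R/p\lra S_p(B)$ is surjective, the endomorphism is invertible over each $B/p$, hence over $\hat B$. So $Q$ becomes zero over $R$, $\hat R$ and $\hat B$, and $Q=0$ because $B\simeq R\times_{\hat R}\hat B$. We obtain bijections
\[\theta_R:\Pi(R)\cong P(B)\cong\cG(B)\cong\cG(R),\]
natural in the saturated ring $R$.

For an arbitrary ring $R$, Proposition \ref{sat}(1) provides faithfully flat maps $R\lra R'$ and $R'\otimes_RR'\lra R''$ to saturated rings. Then $\cG(R)$ is the equalizer of the two maps $\cG(R')\lra\cG(R'')$. So $\theta_{R'}$ restricts to a map $\Pi(R)\lra\cG(R)$. It is independent of the choices and natural, since any two choices have a common saturated refinement.

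We show that $\theta$ is a homomorphism. On rings over $\Q$ it is the identity of $\Gamma$, and on $\overline{\F}_p$ it is the identity of $K_p$. By naturality, on an algebraically closed field $k$ of characteristic $p$ it is the inverse of the homomorphism $\Pi(\overline{\F}_p)\lra\Pi(k)$. If $R$ is torsion-free, an element of $\cG(R)$ is determined by its images in $\cG(R_\Q)$ and in the groups $\cG(k)$, for all maps from $R$ to such fields. So $\theta_R$ is a homomorphism for torsion-free $R$. If $R$ is saturated, then $\Pi(B(R))\lra\Pi(R)$ is surjective and $B(R)$ is torsion-free, so $\theta_R$ is a homomorphism again. The general case follows from the injection $\cG(R)\lra\cG(R')$. This proves (1).

Part (2) is Lemma \ref{O} and Proposition \ref{glue}.

For (3), consider the natural maps from $H^{-n}_{AQ}(Y,X;R)=\Lie\Pi(R)$ to $\Lie\cG(R)$ and to $\Hom(\omega^n,R)$. Both targets are fpqc sheaves. For saturated $R$ the first map is bijective because $R[\epsilon]$ is saturated, and the second by Proposition \ref{AQ}. So both targets are the associated sheaf of $\Lie\Pi$, and the required sequence is that of Proposition \ref{AQ}.
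\end{proof}

We now impose hypotheses of the kind used in \cite{BL}.

\begin{theorem}\label{finite}
Suppose in addition that the fibre of $Y$ is nilpotent, and that either the fibre of $Y$ has a finite Postnikov tower or the fibre of $X$ is a finite complex.
\begin{enumerate}
\item The sheaf $\cG_n$ is a flat quasi-compact group scheme over $\Z$.
\item If $B$ is a subring of $\Q$ or $B=\Z_p$, so that $Y_B$ is the fibrewise localization or completion, then
\[\cG_0(B)\cong hAut(X_B),\qquad\cG_n(B)\cong\pi_n(F(X,Y_B),f)\quad(n\geq1).\]
The scheme $\cG_0$ is affine if and only if $hAut(X)\lra hAut(X_\Q)$ is injective.
\item The ring $\cO_n$ is finitely generated as a binomial ring. Hence $\Gamma_n$ is an algebraic group, and $\cG_n(\Z)$ maps with finite kernel onto an arithmetic subgroup of it.
\end{enumerate}
\end{theorem}
\begin{proof}
The functor $B\mapsto F(X,Y_B)$ preserves filtered colimits. For countable $B$ this space has countably many components and countable homotopy groups. To see this it suffices, as $I$ is finite, to consider $\Map(X_i,(Y_i)_B)$. If $X_i$ is finite, both properties are inherited from $(Y_i)_B$, which has them by Proposition \ref{model}(2). If the Postnikov tower of $Y_i$ is finite, they follow by induction from the same properties of the groups $H^m(X_i;\pi\otimes B)$.

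(1) The map $\tau_\Z$ is surjective, so $\cG(\Z)$ is countable. It contains the profinite group $N$. A countable profinite group is finite, and Theorem \ref{main}(2) applies.

(2) For $B=\Z_p$ we have $\cG(B)=K_p$ by Proposition \ref{glue}(1). Let $B\subset\Q$. For $n=0$ we have $P(B)=hAut(X_B)$, since a self-map of $X_B$ is an equivalence exactly when it is invertible on the $B$-cohomology of a fibre. For all $n$ the components of $\tau_B$ in $\Gamma(\Q)$ and in the $K_p$ are homomorphisms, so $\tau_B$ is a surjective homomorphism. By \eqref{MV} its kernel is in bijection with
\[U(\Q)\backslash U(\mathbb A)/V.\]
Here $U=\Gamma_{n+1}$, $\mathbb A=\hat B_\Q$, and $V$ is the image of $\prod_pK_{n+1,p}$, the product being over the primes not invertible in $B$.

The ring $\mathbb A$ is locally compact, with $\hat B$ as a compact open subring and $\Q$ dense. The set $U(\Q)=\Hom(\omega^{n+1},\Q)$ is countable, so $U$ is a finite-dimensional affine space. Hence $U(\mathbb A)$ is a locally compact group in which $U(\Q)$ is dense. The subgroup $V$ is compact by \eqref{bounded}. There are countably many double cosets, because $P(B)$ is countable. Therefore $V$ has countable index, and it is open by Baire's theorem. By density there is only one double coset, so $\tau_B$ is injective.

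Since $G(\Z)\subset\Gamma(\Q)$, it follows that $N_0$ is the kernel of $hAut(X)\lra hAut(X_\Q)$. This gives the last claim of (2).

(3) Let $u\in G(\cO)$ be the universal point. As $P(\cO)\lra\cG(\cO)\lra G(\cO)$ is surjective, we can lift $u$ and $u^{-1}$ to $x,y\in P(\cO)$. These come from elements $x',y'\in\pi_nF(X,Y_{B})$ for some finitely generated binomial subring $B\subset\cO$. We claim that $x'\in P(B)$ after enlarging $B$. Granting this, $\tau_B(x')$ gives a homomorphism $\cO\lra B$ whose composite with $B\subset\cO$ is the identity. So $\cO=B$.

The claim needs proof only for $n=0$. Let $d$ be the dimension of $X_i$, or the length of its Postnikov tower, according to which hypothesis holds. The element $x'$ acts on the finitely presented $B$-modules $H^m(X_i;\Z)\otimes B$, and the action becomes invertible over $\cO$. After enlarging $B$ it is invertible for $m\leq d+3$. This suffices if $X_i$ is finite.

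Suppose instead that the Postnikov tower is finite. Then $x'$ is invertible over $B_\Q$, because $B_\Q\subset\cO_\Q$ and so $y'$ induces its inverse on cohomology. At a point of $S_p(B)$, $x'$ gives a self-map of $(X_i)^\wedge_p$ which is an isomorphism on mod $p$ homology in degrees $\leq d+2$. Such a map is an isomorphism on homotopy groups in degrees $\leq d$ \cite[I.6.2]{BK}, and so is an equivalence. Thus $x'$ is invertible over each $B/p$ as well, and the claim follows.

Binomial generators $\varphi_1,\ldots,\varphi_r$ of $\cO$ generate $\Q[\Gamma]$ as a $\Q$-algebra, and so embed $\Gamma$ in affine $r$-space. For binomial $B$ we then have $G(B)=\Gamma(B_\Q)\cap B^r$. So $G(\hat\Z)$ is a compact open subgroup of $\Gamma(\hat\Z_\Q)$, and $G(\Z)=\Gamma(\Q)\cap G(\hat\Z)$ is arithmetic. The map $\cG(\Z)\lra G(\Z)$ is onto with finite kernel $N$.
\end{proof}

\begin{rem}
For $I$ a point and $n=0$, the last assertion of (3) is the theorem of Sullivan \cite{Sul} and Wilkerson \cite{Wil}; see also \cite{Gol}. It was not used in the proof. Arithmeticity for fibre homotopy equivalences was studied by Scheerer \cite{Sch}. For finite fundamental groups, the arithmeticity statement in the next corollary is due to Triantafillou \cite{Tri}.
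\end{rem}

\begin{cor}\label{pi1}
Let $Z$ be a finite connected complex with arbitrary fundamental group $\pi$, such that $\pi_m(Z)$ is a finitely generated abelian group for all $m\geq2$. Let $\mathcal E$ be the group of homotopy classes of pointed self-equivalences of $Z$ inducing the identity of $\pi$. Then $\mathcal E=\cG_0(\Z)$ for a flat group scheme $\cG_0$ as in Theorem \ref{finite}. In particular $\mathcal E$ maps onto an arithmetic group with finite kernel.
\end{cor}
\begin{proof}
The space of pointed maps $Z\lra K(\pi,1)$ is homotopy discrete, and the fibre of the canonical map is simply connected. So $\mathcal E$ is the group of self-equivalences of $Z$ over $K(\pi,1)$. Let $d\geq\max(2,\dim Z)$. By obstruction theory this group does not change if $Z$ is replaced by its $d$th Postnikov stage. The fibre over $K(\pi,1)$ is then a simply connected space of finite type with no homotopy above degree $d$. The classifying space of its self-equivalences has no homotopy above degree $d+1$. So the group is also unchanged by restricting the fibration to the $(d+2)$-skeleton $I$ of $K(\pi,1)$. Since $Z$ is finite and its higher homotopy groups are finitely generated, $K(\pi,1)$ can be chosen with finite skeleta \cite[\S2]{DDK}. Now apply Theorem \ref{finite}.
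\end{proof}

We conclude by showing that the results cannot be strengthened in the obvious ways. From now on $I$ is a point and $n=0$.

\begin{rem}
The scheme $\cG$ need not be separated, and $\Pi$ need not be a sheaf. Let $X=K(\Z/p,1)$ with $p$ odd. Then $\Gamma=1$, $K_p=(\Z/p)^\times$, and $K_q=1$ for $q\neq p$. So $\cG$ is $\Spec\Z$ with the point $p$ repeated $p-1$ times. On the other hand, (B) gives $X(\F_p)\simeq\F_p\times K(\Z/p,1)$. Hence $\Pi(\F_p)$ has $p(p-1)$ elements and does not inject into $\Pi(\overline{\F}_p)$.

Nor can finite generation as a binomial ring be improved to finite type. Suppose that $H^0_{AQ}(X,X;\Q)\neq0$ in Theorem \ref{finite}. Then $\Gamma$ has positive dimension, so the open subgroup $\bar K_p=G(\Z_p)$ of $\Gamma(\Q_p)$ is infinite. The fibre of $\cG$ over $\F_p$ is then an infinite profinite set, and is not noetherian.
\end{rem}

\begin{rem}
Neither hypothesis of Theorem \ref{finite} can be omitted. The product of the spaces $K(\Z/p,p)$ over all odd primes is simply connected and of finite type. It has $\Gamma=1$ and $N_p=(\Z/p)^\times$ for all odd $p$. So $\cG$ is not an algebraic space.

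For a finite example take $X=S^1\vee(S^2\cup_pe^3)$, so that $\pi_2(X)=\F_p[t,t^{-1}]$. For $u\in\pi_2(X)$ with $u(1)=1$, choose a self-map $g_u$ which is the identity on $S^1$ and is $u$ on $S^2$. It extends over the $3$-cell since $pu=0$. It induces the identity on integral homology, and it is trivial in $\Gamma(\Q)$ because $S^1\lra X$ is a rational homology equivalence. So it defines an element of $N_p$.

Let $T$ be the $p$-finite two-stage space with $\pi_1=\Z/p^r$, $\pi_2=\F_p[t]/(t^{p^r}-1)$ and trivial $k$-invariant. Let $h:X\lra T$ induce the projections on $\pi_1$ and $\pi_2$. Since $T\simeq T(\overline{\F}_p)$, the class of $g_u$ in $K_p$ determines the free homotopy class of $hg_u$. It therefore determines $u$ modulo $t^{p^r}-1$, up to multiplication by a power of $t$. Hence $|N_p|\geq p^{p^r-1-r}$ for every $r$. So $N_p$ is infinite, and $\cG$ is not an algebraic space for this finite $3$-dimensional complex.
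\end{rem}

\end{document}
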